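\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setc}{\textsc{Set Cover}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Set Cover Below the Harmonic Bound:\\ Improved Rounding and Sub-exponential Time Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
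Chlamt\'a\v{c}, Friggstad, and Georgiou showed that weighted \setc\ with $n$ items and $m$ sets can be approximated within $H_r$, where $r=n/d$, in time $\poly(n,m)\cdot m^{O(d)}$. They obtained this both by enumeration and from level $d$ of the Lov\'asz--Schrijver hierarchy. In both settings, we give a randomized algorithm with ratio
\[
\ln r-\ln\ln r-\left(\tfrac12-o(1)\right)\ln\ln\ln r .
\]
For polynomially many sets and $d\le n^{1-\eps}$, this beats the tradeoff of Cygan, Kowalik, and Wykurz by an unbounded additive term. For $d=1$, it beats Slav\'ik's polynomial-time ratio $\ln n-\ln\ln n+O(1)$.

Our main tool is a rounding theorem for the standard LP. For weighted sets of size at most $b$, it gives ratio and integrality gap at most $\ln b-(\frac12-o(1))\ln\ln\ln b$ in polynomial time. To our knowledge, this is the first unbounded improvement on the bound $H_b$ of Johnson, Lov\'asz, Stein, and Chv\'atal, even for unit costs.

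We also show that for $d\le n^{1-\eps}$ the gap of the level-$d$ relaxation is $\ln r-\Theta(\ln\ln r)$, and remains so in $\LS_+$. Finally, for $d=n^\eps$ we obtain a further gain from a recently announced exact algorithm for small sets.
\end{abstract}

\section{Introduction}

An instance of \setc\ consists of a set $X$ of $n$ items and a family $\cS$ of $m$ subsets of $X$, each with a cost $c(S)>0$. We seek a subfamily of least total cost whose union is $X$, and we write $\OPT$ for this cost.

When all sets have at most $b$ items, the greedy algorithm has ratio $H_b=\ln b+O(1)$, even relative to the standard linear programming (LP) relaxation. This goes back to Johnson~\cite{Joh}, Lov\'asz~\cite{Lov}, and Stein~\cite{Ste} for unit costs, and to Chv\'atal~\cite{Chv} for general costs. Later improvements have all been by bounded amounts. For unit costs, the best ratio is about $H_b-0.64$, due to F\"urer and Yu~\cite{FY}. For general costs it is $H_b-\Omega(\log^2 b/b)$, due to Gupta, Lee, and Li~\cite{GLL}. In terms of $n$, Slav\'ik~\cite{Sla} showed that the greedy ratio for unit costs is $\ln n-\ln\ln n+\Theta(1)$.

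On the hardness side, a ratio of $(1-\eps)\ln n$ is NP-hard to achieve~\cite{Fei,DS}. Trevisan~\cite{Tre} proved hardness $\ln b-O(\ln\ln b)$ for sets of size at most $b$. Gupta, Lee, and Li ask where the truth lies between this bound and $H_b$.

\subsection{Sub-exponential time and hierarchies of convex relaxations}

Cygan, Kowalik, and Wykurz~\cite{CKW} showed that time $2^{O(\ell)}\poly(n,m)$ suffices for a ratio of $1+\ln(n/\ell)$. Chlamt\'a\v{c}, Friggstad, and Georgiou~\cite{CFG} gave a simple $H_{n/d}$-approximation running in time $\poly(n,m)\cdot m^{O(d)}$. They also matched it using level $d$ of the Lov\'asz--Schrijver hierarchy~\cite{LS}, provided that the objective function is first turned into a constraint and lifted with the others. Without this step, the gap stays close to $\ln n$ for linearly many levels of $\LS_+$~\cite{AAT} and of Sherali--Adams~\cite{CFG}.

At equal running times, the algorithm of~\cite{CKW} is the stronger one. Taking $\ell=d\log m$ gives the ratio
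\begin{equation}\label{eq:ckw}
\ln(n/d)-\ln\ln m+O(1),
\end{equation}
so this is the bound to beat. Its leading term is optimal under the Exponential Time Hypothesis~\cite{CHK}. However, refutations of that hypothesis have recently been announced (see~\cite{CMZ,KKN}), along with sub-exponential exact algorithms for \setc\ with small sets. Only Theorem~\ref{thm:exact} below depends on these developments.

\subsection{Our Results}

Throughout, $r=n/d$, all $O(1)$ terms are absolute unless a parameter $\eps$ has been fixed, and
\[
g(y)=\tfrac12\ln\ln\ln y-5\ln\ln\ln\ln y .
\]
For large $y$, the function $g$ is increasing and $g(\sqrt y)\ge g(y)-O(1)$. Our main result, derived in Section~\ref{sec:two}, improves Theorem~1.1 of~\cite{CFG}.

\begin{theorem}\label{thm:main}
For any (not necessarily constant) $d\ge1$ such that $r=n/d$ exceeds an absolute constant, there is a randomized algorithm for weighted \setc\ with running time $\poly(n,m)\cdot m^{O(d)}$ and expected approximation ratio
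\[
\ln r-\ln\ln r-g(r)+O(1).
\]
The same ratio holds relative to level $d$ of the Lov\'asz--Schrijver hierarchy with the objective function lifted.
\end{theorem}

For $m=\poly(n)$ and $d\le n^{1-\eps}$, the bound~\eqref{eq:ckw} is $\ln r-\ln\ln r\pm O(1)$, so we gain the unbounded term $g(r)$. The case $d=1$ is a polynomial-time algorithm. The term $\ln\ln r$ comes from guessing the most expensive sets, where~\cite{CFG} guesses the largest. The term $g(r)$ comes from the following rounding theorem, which we prove in Section~\ref{sec:round}.

\begin{theorem}\label{thm:round}
Let $\bx$ be a fractional cover of cost at most $V$, and let $\beta$ exceed an absolute constant. Suppose that either
\begin{enumerate}
\item[(i)] every set in the support of $\bx$ has at most $\beta$ items, or
\item[(ii)] every set in the support of $\bx$ costs at most $\beta V/n$.
\end{enumerate}
Then a randomized polynomial-time algorithm finds a cover of expected cost at most
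\[
\bigl(\ln\beta-g(\beta)+O(1)\bigr)V .
\]
\end{theorem}

Case (i) gives ratio and integrality gap at most $\ln b-g(b)+O(1)$ for weighted sets of size at most $b$. In particular, the answer to the question of~\cite{GLL} is not $H_b-O(1)$.

Next, in Section~\ref{sec:gap}, we show that for $d\le n^{1-\eps}$ the second term in Theorem~\ref{thm:main} has the right order for the hierarchy. Unlike the lower bounds in~\cite{AAT,CFG}, this one holds when the objective function is lifted.

\begin{theorem}\label{thm:gap}
Whenever $r=n/d$ exceeds an absolute constant, there is a unit-cost instance with $n$ items and at most $n^2$ sets on which level $d$ of $\LS_+$, with the objective function lifted, has integrality gap at least
\[
\ln r-2\ln\ln r-\ln\ln(d\ln r)-O(1).
\]
For $d\le n^{1-\eps}$, this is at least $\ln r-3\ln\ln r-O(1)$.
\end{theorem}

Finally, in Section~\ref{sec:exact}, we combine the same guessing step with an exact algorithm from a recent preprint of Koana, Kumabe, and Nederlof~\cite{KKN}, which we use as a black box.

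\begin{theorem}\label{thm:exact}
Assume Theorem~1.1 of~\cite{KKN}. For fixed $0<\eps<1$ and $d=\lceil n^\eps\rceil$, weighted \setc\ can be approximated deterministically, in time $(mn)^{O(d)}$, within
\[
(1-\eps)\ln n-\tfrac54\ln\ln n+O(\ln\ln\ln n).
\]
\end{theorem}

We recall the Lov\'asz--Schrijver system in Section~\ref{sec:prelim}, and discuss what remains open in Section~\ref{sec:concl}.

\section{Preliminaries on the Lov\'asz--Schrijver System}\label{sec:prelim}

For a vector $\bx$ indexed by sets, write $x(v)=\sum_{S\ni v}x_S$ and $c(\bx)=\sum_S c(S)x_S$. A \emph{fractional cover} is a vector $\bx\ge0$ with $x(v)\ge1$ for every item $v$. Let $P_q$ be the polytope of fractional covers $\bx\in[0,1]^m$ with $c(\bx)\le q$.

\begin{definition}[The $\LS$ and $\LS_+$ systems~\cite{LS}]
For a convex set $P\subseteq[0,1]^m$, let $N(P)$ consist of all $\bx$ for which some symmetric matrix $Y$, indexed by $\{0,\dots,m\}$, satisfies the following two conditions:
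\begin{itemize}
\item $Y\be_0=\mathrm{diag}(Y)=(1,\bx)$;
\item for all $i\ge 1$, both $Y\be_i$ and $Y(\be_0-\be_i)$ are nonnegative multiples of vectors $(1,\by)$ with $\by\in P$.
\end{itemize}
The set $N_+(P)$ is defined by also requiring $Y\succeq0$. Level $d$ of $\LS$ is the iterate $N^d(P)$, and level $d$ of $\LS_+$ is $N_+^d(P)$.
\end{definition}

These iterates are nested and contain all integer points of $P$. With the objective function lifted, the value of the level-$d$ relaxation is the least $q$ for which $N^d(P_q)$, or $N^d_+(P_q)$, is nonempty. This value is at most $\OPT$. A point of $N^d(P_q)$, together with its matrices, can be found in time $\poly(n,m)\cdot m^{O(d)}$. We also use the standard conditioning step, which passes to the column $Y\be_i/x_i$.

\begin{fact}\label{fact:cond}
Let $\ell\geq 1$, $\bx\in N^\ell(P)$ and $x_i>0$. Then we can find $\bx'\in N^{\ell-1}(P)$ with $x'_i=1$ which agrees with $\bx$ on every coordinate where $\bx$ is integral.
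\end{fact}

\section{Two Ways of Proving Theorem~\ref{thm:main}}\label{sec:two}

Both proofs assume Theorem~\ref{thm:round}, and use it through the next lemma.

\begin{lemma}\label{lem:complete}
Suppose that we are given numbers $q$ and $\bar c$, a family $\cD$ with $c(\cD)\ge d\bar c$, and a fractional cover of the items missed by $\cD$. Suppose that this fractional cover costs at most $q-c(\cD)$ and uses only sets of cost at most $\bar c$. Then in polynomial time we can extend $\cD$ to a cover of expected cost at most $(\ln r-\ln\ln r-g(r)+O(1))q$.
\end{lemma}

\begin{proof}
Let $\alpha=c(\cD)/q$ and $V=(1-\alpha)q$. If $V=0$, then $\cD$ is already a cover. Otherwise, since $\bar c\le r\alpha q/n$, case (ii) of Theorem~\ref{thm:round} applies to the remaining items with
\[
\beta=\max\Bigl\{\sqrt r,\ \frac{r\alpha}{1-\alpha}\Bigr\}.
\]
If $\beta=\sqrt r$, the total cost is at most $(\frac12\ln r+O(1))q$, which suffices. If not, put $t=\ln r-g(r)$. As $g(\beta)\ge g(r)-O(1)$, the expected total cost divided by $q$ is at most
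\[
(1-\alpha)\Bigl(t+\ln\frac{\alpha}{1-\alpha}\Bigr)+O(1)\;\le\; t-\alpha t+\ln\alpha+O(1)\;\le\; t-\ln t+O(1).
\]
The first inequality uses $y\ln(1/y)\le1$ for $y=\alpha$ and $y=1-\alpha$. The second uses $\ln(\alpha t)\le\alpha t$. Finally, $\ln t=\ln\ln r-O(1)$.
\end{proof}

\subsection{A Proof by Enumeration}

Try every family $\cD$ of at most $d$ sets, and record it if it is a cover. If $|\cD|=d$, let $\bar c$ be the least cost of a set in $\cD$. Solve the LP for the remaining items using only sets of cost at most $\bar c$. If it is feasible, apply Lemma~\ref{lem:complete} with $q$ equal to $c(\cD)$ plus the LP value. Return the cheapest cover found.

If an optimal cover has at most $d$ sets, we find it. Otherwise, one choice of $\cD$ consists of its $d$ most expensive sets, and for that choice $q\le\OPT$. There are $m^{O(d)}$ choices in all.

\subsection{A Proof Based on the Lov\'asz--Schrijver System}

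We follow the conditioning scheme of~\cite{CFG}, with a different selection rule. Scale the costs to integers, and find by binary search an integer $q\le\OPT$ and a point $\bx\in N^d(P_q)$. (The rounding below works for any $q$ with $N^d(P_q)\neq\emptyset$.) Repeat the following $d$ times: among the sets with $0<x_S<1$, choose the most expensive, and condition on it using Fact~\ref{fact:cond}. If the point ever becomes integral, it is a cover of cost at most $q$.

Otherwise, let $\bar c$ be the cost of the last set chosen, and let $\cD$ consist of the sets whose final value is $1$. Integral coordinates never change. Hence the chosen sets have nonincreasing costs, so that $c(\cD)\ge d\bar c$, and every set that is still fractional costs at most $\bar c$. The final point lies in $P_q$, so its fractional coordinates cover the remaining items at cost at most $q-c(\cD)$. Lemma~\ref{lem:complete} now completes the proof.

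\section{Rounding Below the Harmonic Number}\label{sec:round}

In this section we prove Theorem~\ref{thm:round}. We first make the fractional cover exact. Replace each set $S$ in the support by the pieces $\{v\in S:\theta x(v)\le1\}$ for $\theta\in(0,1]$. Each piece has cost $c(S)$, and its weight is $x_S$ times the length of the interval of $\theta$ that defines it. There are at most $|S|+1$ pieces, the total cost is unchanged, and buying a piece means buying $S$. From now on the sets are these pieces, so that
\[
\sum_{S\ni v}x_S=1\qquad\text{for every item }v.
\]
Define the \emph{price} of $v$ as $\pi_v=\sum_{S\ni v}x_Sc(S)$, and let $c_v=\min_{S\ni v}c(S)\le\pi_v$. Either hypothesis of the theorem gives
\begin{equation}\label{eq:prices}
\sum_v\pi_v=\sum_S x_Sc(S)|S|\le\beta V ,
\end{equation}
and this is all that we will use. The parameters of the algorithm are
\[
\lambda=\Bigl\lfloor\frac{\sqrt{\ln\ln\beta}}{(\ln\ln\ln\beta)^5}\Bigr\rfloor,\qquad L=\lceil\ln\lambda\rceil,\qquad T=\ln\frac\beta\lambda=\ln\beta-g(\beta)+O(1).
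\]

\paragraph{The algorithm.}
\begin{enumerate}
\item Buy each set $S$ independently with probability $1-e^{-Tx_S}$. Let $U$ be the set of uncovered items.
\item By linear programming, find a vector $\bz\ge0$ attaining
\[
\Lambda(U)=\min_{\bz\ge0}\Bigl(L\,c(\bz)+\sum_{v\in U}c_v\max\{0,1-z(v)\}\Bigr).
\]
\item Buy each set $S$ independently with probability $1-e^{-Lz_S}$. For each item that is still uncovered, buy the cheapest set containing it.
\end{enumerate}

Covering the items of $U$ one at a time could cost about $\lambda V$, and rounding $\bx$ again could cost about $V\ln\lambda$. The next lemma says that the random set $U$ admits a much cheaper fractional solution than $\bx$.

\begin{lemma}\label{lem:key}
$\E\,\Lambda(U)\le37V$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}, assuming Lemma~\ref{lem:key}]
Step 1 has expected cost at most $TV$. By convexity, $e^{-Ly}\le e^{-L}+\max\{0,1-y\}$ for $y\ge0$. Hence, given $U$, the expected cost of Step 3 is at most
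\[
L\,c(\bz)+\sum_{v\in U}c_ve^{-Lz(v)}\le\Lambda(U)+\frac1\lambda\sum_{v\in U}\pi_v .
\]
Each item lies in $U$ with probability $e^{-T}=\lambda/\beta$, so the last term has expectation at most $V$ by~\eqref{eq:prices}. The expected total is therefore at most $(T+38)V$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

The idea is to shift the weight of $\bx$ onto the rare sets that retain far more uncovered items than expected. Reweightings of this kind are familiar from the R\"odl nibble~\cite{Rod} and its fractional forms~\cite{KK,FGKMT}. Those arguments require small codegrees, where the \emph{codegree} of two items is
\[
K(u,v)=\sum_{S\ni u,v}x_S\in[0,1].
\]
We have no such hypothesis. Instead, we show that large codegrees either create sets that are worth buying outright, or are rare at some suitable moment of the sampling. The analysis uses the further parameters
\[
j=\lambda L^3,\qquad M=(2j)^{3j},\qquad D=T^{1/(2L)}.
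\]
Since $Lj\ln M=O(\lambda^2L^8)=o(\ln T)$, for large $\beta$ we have
\begin{equation}\label{eq:D}
\ln D\ge200\,j\ln M,\qquad\text{and in particular}\qquad D\ge M+1.
\end{equation}

\paragraph{An auxiliary process.}
Give each set $S$ an independent Poisson clock of rate $x_S$. We realize Step 1 by buying the sets whose clocks ring during $[0,T]$. Call an item $v$ \emph{cheap} if $c_v<\pi_v/\lambda$, and let $X_0$ be the set of all other items. Thus
\begin{equation}\label{eq:notcheap}
\pi_v\le\lambda\,c(S)\qquad\text{whenever }v\in S\cap X_0 .
\end{equation}

Each item of $X_0$ starts out \emph{active}, and may later become \emph{dead} or \emph{frozen}. Both changes are permanent. Let $A_s$ be the set of active items at time $s$. The \emph{mass} $\mu_s(v)$ of an item equals $\pi_ve^s/\beta$ while it is active. It drops to $0$ if the item dies, and stays constant once the item is frozen. The mass of a set of items is the sum of their masses. There are two rules.
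\begin{itemize}
\item When the clock of $S$ rings, all active items of $S$ die.
\item Whenever $\mu_s(S\cap A_s)\ge Lc(S)$, we \emph{mark} $S$ and freeze its active items. We apply this rule to one set at a time, in a fixed order, starting at time $0$.
\end{itemize}
Masses have no upward jumps. So, once the marking at time $0$ is complete, we always have
\begin{equation}\label{eq:load}
\mu_s(S\cap A_s)\le Lc(S)\qquad\text{for every set }S.
\end{equation}

We will repeatedly use the following standard fact. Suppose that a quantity grows exponentially at some bounded rate determined by the past, and is set to zero by a random event occurring at the same rate. Then it is a martingale. In particular, each $\mu_s(v)$ is a martingale, and $\E\,\mu_s(X_0)\le V$ by~\eqref{eq:prices}. Since an item is frozen at most once,
\begin{equation}\label{eq:marked}
L\cdot\E\,c(\text{marked sets})\le\E\,\mu_T(X_0)\le V .
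\end{equation}

\begin{definition}
Let $s\le T-1$ and $B\subseteq A_s$. Two items $u,v$ are \emph{close at time $s$} if $K(u,v)>\frac1{M(T-s)}$. In particular, every item is close to itself. For $v\in S\cap B$, let
\[
a(S,v)=\frac{\mu_s(\{u\in S\cap B: u\text{ is close to }v\})}{Lc(S)} .
\]
An item $v\in B$ is \emph{good for $(B,s)$} if $\sum_{S\ni v}x_S\,a(S,v)\le\frac1{8j}$.
\end{definition}

The first of the next two lemmas finds a time at which most of the mass is good. The second covers the good items cheaply. We prove them in Sections~\ref{sec:time} and~\ref{sec:tilt}.

\begin{lemma}\label{lem:time}
Let $\tau\ge1$ and $0\le s_0\le T-D^2\tau$. Let $B\subseteq A_{s_0}$ be determined by the history up to time $s_0$. Then there is a deterministic time $s\in[T-D\tau,\,T-\tau]$ with the following property. The set $B'$ of items in $B\cap A_s$ that are not good for $(B\cap A_s,s)$ satisfies
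\[
\E\,\mu_s(B')\le e^{-1}\,\E\,\mu_{s_0}(B).
\]
\end{lemma}

\begin{lemma}\label{lem:tilt}
Let $0\le s_0\le T-1$, and let $B\subseteq A_{s_0}$ be determined by the history up to time $s_0$. Then there is a random vector $\bz\ge0$ with $\E\,c(\bz)\le32V/L^2$ and the following property. The set $F$ of items $v\in B\cap A_T$ that are good for $(B,s_0)$ but have $z(v)<1$ satisfies
\[
\E\,\mu_T(F)\le\lambda^{-1}\,\E\,\mu_{s_0}(B).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Set $s_0=0$ and $B_0=A_0$. For $i=1,\dots,L$, apply Lemma~\ref{lem:time} to $B_{i-1}$ at time $s_{i-1}$, with $\tau=TD^{-2i}\ge1$. This yields a time $s_i\le T-TD^{-2i}$, as the next application requires. It also yields the set $B_i$ of items in $B_{i-1}\cap A_{s_i}$ that are not good, and $\E\,\mu_{s_i}(B_i)\le e^{-i}V$.

For each $i$, apply Lemma~\ref{lem:tilt} to $B_{i-1}\cap A_{s_i}$ at time $s_i$. We obtain a vector $\bz^{(i)}$ and a set $F_i$ with $\E\,\mu_T(F_i)\le e^{1-i}V/\lambda$.

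Let $\bz$ be the sum of $\bz^{(1)},\dots,\bz^{(L)}$ and the indicator vector of the marked sets. By~\eqref{eq:marked},
\[
L\cdot\E\,c(\bz)\le32V+V .
\]
No item of $U$ is dead, and every frozen item lies in a marked set. So an item $v\in U$ with $z(v)<1$ is cheap, or lies in some $F_i$, or lies in $B_L\cap A_T$.

The cheap items contribute at most $\sum_v(\pi_v/\lambda)(\lambda/\beta)\le V$ to the expected value of $\sum_{v\in U} c_v\max\{0,1-z(v)\}$. An item $v\in A_T$ has $c_v\le\pi_v=\lambda\mu_T(v)$, so the other items contribute at most
\[
\sum_{i=1}^Le^{1-i}V+\lambda e^{-L}V\le3V .
\]
Altogether, $\E\,\Lambda(U)\le37V$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:time}}\label{sec:time}

For $s\ge s_0$ and each ordered pair $u,v\in B\cap A_s$, possibly with $u=v$, define
\[
\omega_s(u,v)=\mu_s(u)\,\mu_s(v)\sum_{S\ni u,v}\frac{x_S}{Lc(S)} .
\]
Set $\omega_s(u,v)=0$ for all other pairs. This function is symmetric, and~\eqref{eq:load} gives
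\begin{equation}\label{eq:row}
\sum_v\omega_s(u,v)\le\mu_s(u).
\end{equation}

While $\omega_s(u,v)$ is positive, it grows exponentially at rate $2$. A clock sets it to zero at rate $2-K(u,v)$, which is the total weight of the sets containing $u$ or $v$. Thus it has drift $K(u,v)\,\omega_s(u,v)$, apart from losses due to freezing. This has two consequences. First,
\begin{equation}\label{eq:growth}
\E\,\omega_{s'}(u,v)\le e^{K(u,v)(s'-s)}\,\E\,\omega_s(u,v)\qquad\text{for }s_0\le s\le s'.
\end{equation}
Second, let
\[
J(u,v)=K(u,v)\int_{s_0}^T\E\,\omega_s(u,v)\,ds .
\]
Then $\sum_{u,v}J(u,v)$ is at most the expectation of $\sum_{u,v}\omega_T(u,v)$ plus the expected total loss due to freezing. By~\eqref{eq:row}, the former sum is at most $\mu_T(B\cap A_T)$, and freezing an item of $B$ loses at most twice its mass. Therefore
\begin{equation}\label{eq:budget}
\sum_{u,v}J(u,v)\le2\,\E\,\mu_T(B)=2\,\E\,\mu_{s_0}(B).
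\end{equation}

We now average over the remaining time $\theta=T-s$, on a logarithmic scale. Fix a pair $u,v$ with $K=K(u,v)>0$, and write $h(\theta)=\E\,\omega_{T-\theta}(u,v)$. We claim that
\begin{equation}\label{eq:pair}
\int_\tau^{D\tau}\mathbf 1\Bigl[K>\frac1{M\theta}\Bigr]\,h(\theta)\,\frac{d\theta}\theta\;\le\;(1+e\ln M)\,J(u,v).
\end{equation}
The range $\theta\ge1/K$ contributes at most $J(u,v)$, since there $1/\theta\le K$.

The rest of the range lies in $(\frac1{MK},\frac1K)$, which has measure $\ln M$ under $d\theta/\theta$. For such a $\theta\le D\tau$, we have
\[
\theta+1/K\le(M+1)\theta\le D^2\tau\le T-s_0 .
\]
So~\eqref{eq:growth} gives $h(\theta)\le e\,h(\theta')$ for all $\theta'\in[\theta,\theta+1/K]$. Averaging over $\theta'$ gives $h(\theta)\le e\,J(u,v)$, and~\eqref{eq:pair} follows.

Sum~\eqref{eq:pair} over all pairs, and apply~\eqref{eq:budget} and~\eqref{eq:D}. We find a time $s=T-\theta$, with $\theta\in[\tau,D\tau]$, such that
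\[
\E\sum_{u,v\text{ close at time }s}\omega_s(u,v)\;\le\;\frac{2(1+e\ln M)}{\ln D}\,\E\,\mu_{s_0}(B)\;\le\;\frac{\E\,\mu_{s_0}(B)}{8ej}.
\]
On the other hand, every $v\in B'$ satisfies
\[
\sum_{u\text{ close to }v}\omega_s(u,v)=\mu_s(v)\sum_{S\ni v}x_S\,a(S,v)>\frac{\mu_s(v)}{8j}.
\]
Summing over $v\in B'$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:tilt}}\label{sec:tilt}

We condition throughout on the history up to time $s_0$. Let $\tau=T-s_0$ and $\gamma=1/(M\tau)$. In this proof, ``close'' means close at time $s_0$, that is, of codegree greater than $\gamma$.

\paragraph{The vector $\bz$.}
Let $\star$ be a dummy item, which lies in no set and is never active. For each set $S$, define a probability distribution $p_S$ on $(S\cap B)\cup\{\star\}$ by
\[
p_S(u)=\frac{\mu_{s_0}(u)}{Lc(S)}\qquad\text{for }u\in S\cap B,
\]
with the remaining probability on $\star$. This is possible by~\eqref{eq:load}. For a tuple $I$, in which repeated entries are allowed, let $p_S(I)$ be the product of the probabilities of its entries.

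Let $\cN_s(I)$ be the family of sets that contain an entry of $I$ which is active just before time $s$. Define
\[
\xi_s(I)=\exp\Bigl(\int_{s_0}^s\sum_{R\in\cN_{s'}(I)}x_R\,ds'\Bigr),
\]
unless some set of $\cN_{s'}(I)$ rang at a time $s'\in(s_0,s]$, in which case $\xi_s(I)=0$. This is a martingale starting at $1$. Now put
\[
z_S=\frac{32}{L^2}\,x_S\sum_{I\in((S\cap B)\cup\{\star\})^j}p_S(I)\,\xi_T(I).
\]
Then $\E\,z_S=32x_S/L^2$, which gives the required bound on the cost.

\paragraph{The coverage of a good item.}
Fix a good item $v\in B$. Let $\cS_v$ consist of the sets $S\ni v$ with
\[
c(S)\le4\pi_v\qquad\text{and}\qquad a(S,v)\le\frac1{2j}.
\]
By Markov's inequality, each condition fails on sets of total weight at most $\frac14$. So $\cS_v$ has total weight between $\frac12$ and $1$. For $S\in\cS_v$, let $S^v$ consist of $\star$ and the items of $S\cap B$ that are not close to $v$. Note that $v\notin S^v$.

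Let $\Pr_v$, $\E_v$ and $\Var_v$ refer to the process conditioned on the event that no set containing $v$ rings during $(s_0,T]$. This event has probability $e^{-\tau}$, and conditioning on it simply switches those clocks off. Define $\xi^v_s(I)$ in the same way as $\xi_s(I)$, but with the sets containing $v$ removed from $\cN_{s'}(I)$. Then
\[
Y_s=\sum_{S\in\cS_v}x_S\sum_{I\in(S^v)^{j-1}}p_S(I)\,\xi_s^v(I)
\]
is a bounded martingale under $\Pr_v$, and
\[
Y_{s_0}=\sum_{S\in\cS_v}x_S\,(1-a(S,v))^{j-1}\ge\tfrac14 .
\]

Suppose that $v\in A_T$, so that $v$ was active throughout. Inserting $v$ into a tuple $I\in(S^v)^{j-1}$, in any of $j$ positions, gives a tuple $I'$ with $\xi_T(I')=e^\tau\xi_T^v(I)$. The tuples obtained in this way are all distinct. Moreover,
\[
p_S(v)\,e^\tau=\frac{\pi_v}{\lambda Lc(S)}\ge\frac1{4\lambda L}\qquad\text{for }S\in\cS_v .
\]
It follows that
\[
z(v)\ge\frac{32}{L^2}\cdot\frac{j}{4\lambda L}\,Y_T=8Y_T .
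\]
So $v\in F$ implies $Y_T<\frac18$. It also implies that $\mu_T(v)=e^\tau\mu_{s_0}(v)$ and that no set containing $v$ rang. By Chebyshev's inequality,
\[
\E\bigl[\mu_T(v)\,\mathbf 1[v\in F]\bigr]\le\mu_{s_0}(v)\,\Pr\nolimits_v\bigl[Y_T<\tfrac18\bigr]\le64\,\mu_{s_0}(v)\,\Var_v(Y_T).
\]
Thus the lemma follows once we show that
\begin{equation}\label{eq:var}
\Var_v(Y_T)\le\frac1{64\lambda}.
\end{equation}

\paragraph{The variance.}
For $S\in\cS_v$ and any set $R$, let
\[
\ell_s^S(R)=\frac{\mu_s(R\cap S^v\cap A_s)}{Lc(S)},\qquad f_s^S=\frac{\mu_s(\text{frozen items of }S^v)}{Lc(S)} .
\]
By~\eqref{eq:load}, we have $\ell^S_s(S)\le1$. We first control the frozen mass.

\begin{claim}\label{cl:moment}
For all $S\in\cS_v$ and $s\in[s_0,T]$, we have $\E_v\bigl[(2+f_s^S)^{2j}\bigr]\le(2j)^{2j}$.
\end{claim}

\begin{proof}
Write $f=f^S_s$ and $\ell=\ell_s^S(S)$, and consider the quantity $e^{f/2}(1+\ell)$. It is at most $2$ at time $s_0$, when $f=0$.

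Under $\Pr_v$, an active item $u\in S^v$ dies at rate $1-K(u,v)\ge1-\gamma$. So, apart from freezing, $\ell$ has drift at most $\gamma\ell$. Freezing moves some amount $\delta\le\ell\le1$ from $\ell$ to $f$. This multiplies our quantity by
\[
e^{\delta/2}\Bigl(1-\frac{\delta}{1+\ell}\Bigr)\le e^{\delta/2}\Bigl(1-\frac\delta2\Bigr)\le1 .
\]
Hence $\E_v\,e^{f/2}\le2e^{\gamma\tau}\le3$. Since $y^{2j}\le(4j/e)^{2j}e^{y/2}$ for all $y\ge0$, the moment in question is at most $3e(4j/e)^{2j}$. For large $j$, this is at most $(2j)^{2j}$.
\end{proof}

Let $\Delta_s(R)$ be the amount by which $Y$ would drop if a set $R\not\ni v$ rang at time $s$. Since $Y$ is a compensated sum of these jumps,
\begin{equation}\label{eq:qv}
\Var_v(Y_T)=\E_v\int_{s_0}^T\sum_{R\not\ni v}x_R\,\Delta_s(R)^2\,ds .
\end{equation}

If $\xi_s^v(I)>0$, then no entry of $I$ has died. Also, the growth rate of $\xi^v(I)$ is at most the number of active entries of $I$. Therefore $p_S(I)\,\xi^v_s(I)$ is at most a product over the entries of $I$, in which an item $u$ contributes $\mu_s(u)/(Lc(S))$ and $\star$ contributes $1$. These factors sum to at most $2+f_s^S$ over $S^v$. A tuple is affected by $R$ only if one of its entries is an active item of $R$. Consequently,
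\[
\Delta_s(R)\le j\sum_{S\in\cS_v}x_S\,\ell_s^S(R)\,(2+f_s^S)^j .
\]

We need two estimates. The items of $S^v$ have codegree at most $\gamma$ with $v$, and $c(S)\ge\pi_v/\lambda$ by~\eqref{eq:notcheap}. Together with~\eqref{eq:load}, this gives
\begin{equation}\label{eq:est1}
\sum_{S\in\cS_v}x_S\,\ell_s^S(R)\le\frac{\gamma\lambda}{L\pi_v}\,\mu_s(R\cap A_s)\le\frac{\gamma\lambda\,c(R)}{\pi_v}.
\end{equation}
Next, for $S\in\cS_v$, the definition of prices and~\eqref{eq:notcheap} give
\begin{equation}\label{eq:est2}
\sum_Rx_R\,c(R)\,\ell_s^S(R)=\sum_{u\in S^v\cap A_s}\frac{\mu_s(u)}{Lc(S)}\,\pi_u\le\lambda c(S)\le4\lambda\pi_v .
\end{equation}
Applying Cauchy--Schwarz with~\eqref{eq:est1}, and then~\eqref{eq:est2}, we obtain
\begin{align*}
\sum_{R\not\ni v}x_R\,\Delta_s(R)^2
&\le j^2\sum_Rx_R\,\frac{\gamma\lambda\,c(R)}{\pi_v}\sum_{S\in\cS_v}x_S\,\ell_s^S(R)\,(2+f_s^S)^{2j}\\
&\le4j^2\lambda^2\gamma\sum_{S\in\cS_v}x_S\,(2+f_s^S)^{2j}.
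\end{align*}
By~\eqref{eq:qv}, Claim~\ref{cl:moment}, and $\gamma\tau=1/M$,
\[
\Var_v(Y_T)\le\frac{4j^2\lambda^2(2j)^{2j}}M=\frac{4j^2\lambda^2}{(2j)^j}.
\]
Since $j\ge\lambda$ and $\lambda$ is large, this proves~\eqref{eq:var} and the lemma. \qed

\section{An $\LS_+$ Integrality Gap with the Objective Function Lifted}\label{sec:gap}

As in~\cite{AAT,CFG}, we use instances in which every item lies in the same number of sets. Put
\[
t=\lceil\ln r\rceil,\qquad k=dt,\qquad f=kt,\qquad m=kf,\qquad q=k+3d .
\]
Note that $m=d^2t^3\le n^2$. Theorem~\ref{thm:gap} follows from two lemmas.

\begin{lemma}\label{lem:feasible}
If a unit-cost instance has $m$ sets and every item lies in exactly $f$ of them, then $N_+^d(P_q)\ne\emptyset$.
\end{lemma}

\begin{proof}
For disjoint $A,Z\subseteq[m]$ with $|A|+|Z|\le d$, choose uniformly a $q$-element subset of $[m]$ that contains $A$ and avoids $Z$. Let $\chi$ be its indicator vector, and let $\bx^{A,Z}=\E\,\chi$. We show by induction on $\ell$ that $\bx^{A,Z}\in N_+^\ell(P_q)$ whenever $|A|+|Z|\le d-\ell$.

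For $\ell=0$, the cost is exactly $q$, and every coordinate outside $Z$ is at least $(q-d)/m$. So each item is covered to an extent of at least
\[
\frac{(f-d)(q-d)}m=\Bigl(1-\frac1{t^2}\Bigr)\Bigl(1+\frac2t\Bigr)\ge1 .
\]

For $\ell\ge1$, take $Y=\E\,(1,\chi)(1,\chi)^\top\succeq0$. If $i\notin A\cup Z$, then $Y\be_i$ and $Y(\be_0-\be_i)$ are nonnegative multiples of $(1,\bx^{A\cup\{i\},Z})$ and $(1,\bx^{A,Z\cup\{i\}})$. If $i\in A\cup Z$, then each of them is either $0$ or $(1,\bx^{A,Z})$. The induction hypothesis applies in every case.
\end{proof}

\begin{lemma}\label{lem:random}
Let $h=\lfloor\ln(r/(t^2\ln m))\rfloor-5$, and suppose that $h\ge1$. Then some instance as in Lemma~\ref{lem:feasible}, with $n$ items, has $\OPT>hk$.
\end{lemma}

\begin{proof}
Place each item, independently, in $f$ of the $m$ sets chosen uniformly at random. Fix a family of $hk$ sets, and let $\theta=hk/(m-f)$. Since $h\le t\le k$, we have $\theta\le1/(k-1)$, $f\theta\le h+2$, and $f\theta^2\le2$. So the family misses a given item with probability at least
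\[
(1-\theta)^f\ge e^{-f\theta-f\theta^2}\ge e^{-h-4}.
\]
The expected number of covers with $hk$ sets is therefore at most $m^{hk}\exp(-ne^{-h-4})$. This is less than $1$, because $ne^{-h-4}>dt^2\ln m\ge hk\ln m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have $h\ge\ln r-2\ln\ln r-\ln\ln(d\ln r)-O(1)$, so there is nothing to prove if $h<1$. Otherwise, the two lemmas give a gap of at least $hk/q=ht/(t+3)\ge h-3$.
\end{proof}

\section{A Further Gain for $d=n^\eps$}\label{sec:exact}

We use the following consequence of~\cite[Theorem~1.1]{KKN}. Its proof rests on the announced refutations of the Exponential Time Hypothesis.

\begin{theorem}[Koana, Kumabe, and Nederlof]\label{thm:kkn}
Given a family of sets of size at most $b=o(\sqrt{\log N})$ on $N$ items, the minimum size of a cover can be computed deterministically in time $2^{O(bN\log\log N/\sqrt{\log N})}$ times a polynomial in the input size.
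\end{theorem}

A minimum cover can then be found by trying to delete the sets one at a time. As in~\cite{CKW}, we stop the greedy algorithm early and finish with an exact algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
As in Section~\ref{sec:two}, we may assume that an optimal cover has more than $d$ sets, and we guess the family $\cD$ of its $d$ most expensive sets. Scale the costs so that the cheapest set of $\cD$ costs $1$, and discard all other sets that cost more than $1$. The remaining items can be covered at cost $k=\OPT-c(\cD)$, and $c(\cD)\ge d$. Let $\Gamma=(\ln n)^{3/2}/\ln\ln n$. For each integer $1\le b\le(\ln n)^{1/3}$ we do the following, and we keep the cheapest cover found.

Run the greedy algorithm for as long as some set costs at most $1/b$ per newly covered item. When $i$ items remain, some set costs at most $k/i$ per new item. So this phase costs at most
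\[
\sum_{i=1}^n\min\Bigl\{\frac1b,\frac ki\Bigr\}\le k\Bigl(1+\ln^+\frac n{bk}\Bigr),\qquad\text{where }\ln^+y=\max\{0,\ln y\}.
\]
The set $W$ of items still uncovered satisfies $|S\cap W|<b\,c(S)$ for every remaining set $S$. Hence $|W|\le bk$, and $W$ is empty if $b=1$.

Call a subset of $W$ a \emph{bundle} if it can be covered at cost at most $1$. Bundles have fewer than $b$ items, so dynamic programming lists them in time $n^b\poly(n,m)$. The optimal sets outside $\cD$ can be packed into at most $2k+1$ groups of cost at most $1$. Thus at most $2k+1$ bundles suffice to cover $W$.

If $b|W|\le\Gamma d$, we compute a minimum cover of $W$ by bundles. We use dynamic programming if $|W|\le d$, and Theorem~\ref{thm:kkn} otherwise. In the latter case $\log|W|=\Theta(\log n)$, so in both cases the time is $(mn)^{O(d)}$.

Write $\kappa=k/d$, so that $k/\OPT\le\kappa/(1+\kappa)$. Whenever $b=1$ or $b^2\kappa\le\Gamma$, the procedure produces a cover, and its ratio is at most
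\[
\frac\kappa{1+\kappa}\ln^+\frac r{b\kappa}+O(1).
\]
Let $\kappa_0=\ln n/(\ln\ln n)^2$. If $\kappa<\kappa_0$, then $b=1$ gives a ratio of at most
\[
\ln r-\frac{\ln r}{1+\kappa_0}+O(1)=\ln r-\Omega\bigl((\ln\ln n)^2\bigr).
\]
If $\kappa\ge\kappa_0$, take $b=\max\{1,\lfloor\sqrt{\Gamma/\kappa}\rfloor\}$, which is at most $(\ln n)^{1/4+o(1)}$. Then
\[
b\kappa\ge\tfrac12\sqrt{\Gamma\kappa_0}=\frac{(\ln n)^{5/4}}{2(\ln\ln n)^{3/2}} .
\]
Since $\ln r\le(1-\eps)\ln n$, both cases give the stated ratio.
\end{proof}

\section{Conclusion}\label{sec:concl}

The harmonic bound is not tight up to an additive constant, either for polynomial-time approximation or for the integrality gap. Our bounds do not, however, determine the second-order term. For sets of size at most $b$, the saving over $\ln b$ achievable in polynomial time now lies between $(\frac12-o(1))\ln\ln\ln b$ and Trevisan's $O(\ln\ln b)$, assuming $\mathrm P\neq\mathrm{NP}$. We do not know which order is correct. Likewise, for level $d\le n^{1-\eps}$ of the hierarchy, the coefficient of $\ln\ln r$ lies between $1$ and $3$, and we have not determined it.

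Two further limitations remain. The algorithms of Theorems~\ref{thm:main} and~\ref{thm:round} are randomized, and we have not derandomized them. Also, Theorem~\ref{thm:main} improves on~\eqref{eq:ckw} only when $\log m$ is at most about $\log r\cdot(\log\log r)^{1/2-o(1)}$. It would be interesting to achieve the ratio $\ln r-\omega(1)$ in time $2^{O(n/r)}\poly(n,m)$ for every $m$ and every $r\to\infty$.

\end{document}
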